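\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ee}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Poly}{\mathtt{Poly}}

\title{\textbf{Non-Monotone Function Maximization and the Supermodular Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsf{supermodular degree} $d$ of a set function measures how far the function is from being submodular. Feldman and Izsak [2014] showed that every \emph{monotone} function can be maximized up to a factor of $O(d)$ under a cardinality constraint, and up to $O(kd)$ over a $k$-extendible system. They asked what can be done without monotonicity, even in the absence of a constraint.

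We give the first (to the best of our knowledge) guarantees of this kind for \emph{arbitrary non-negative} set functions. For submodular functions, dropping monotonicity costs only a constant factor. Here the cost turns out to be polynomial in $d$. Our main result is that under a cardinality constraint the approximation threshold is $\tilde\Theta(d^{-3/2})$: we give an algorithm with this ratio, and a matching hardness result under the Small-Set Expansion Hypothesis. The same reduction shows that the monotone threshold is $\tilde\Theta(1/d)$. We also show that the threshold of the unconstrained problem is $\tilde\Theta(1/d)$. Finally, for $k$-extendible systems we give a non-monotone algorithm whose ratio approaches that of the monotone algorithm of Feldman and Izsak as $k$ grows.
\end{abstract}

\section{Introduction}
Many combinatorial problems ask for a feasible set maximizing a non-negative set function. Nothing useful can be guaranteed for all such functions, and so most of the literature assumes submodularity, that is, diminishing marginal contributions. Feige and Izsak~\cite{FI13} proposed to replace this assumption by a parameter. A function has \textsf{supermodular degree} at most $d$ if the marginal contribution of each element can be increased by at most $d$ other elements. Submodular functions have degree $0$, and every function has some degree.

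Feldman and Izsak~\cite{FI14} showed that the theory of \emph{monotone} submodular maximization survives this generalization with a loss linear in $d$. They obtained the ratio $1/(k(d+1)+1)$ over a $k$-extendible system, and $1-e^{-1/(d+1)}$ under a uniform matroid (cardinality) constraint. They left the non-monotone case open, including its unconstrained version. This case contains, for example, all Boolean constraint satisfaction problems with bounded arity and a bounded number of occurrences.

Monotonicity plays two roles in their greedy algorithms. First, an element that is valuable in the presence of some of its dependencies can be taken together with them, and the dependencies cost nothing in value. Second, the elements taken cannot damage the optimal solution. For submodular functions the first issue does not arise, and the second is resolved by random sampling at the price of a constant factor. One might therefore expect a ratio of about $1/d$ for non-monotone functions as well.

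We show that this expectation is correct without constraints, but fails under a cardinality constraint, where the right answer is $d^{-3/2}$ up to logarithmic factors. The extra $\sqrt d$ comes from balancing two ways to limit the damage. An algorithm can use only a $p$ fraction of its budget, losing a factor of $p$. Alternatively, it can leave the neighborhoods of some random elements empty. If a $p$ fraction of the budget suffices to destroy the optimal solution, then non-negativity forces these empty neighborhoods to preserve about a $1/(pd)$ fraction of its value. The two options meet at $p=1/\sqrt d$. Our hardness result shows that, assuming the Small-Set Expansion Hypothesis, nothing substantially better is possible.

\subsection{Related work}
Feige, Mirrokni and Vondr\'ak~\cite{FMV11} gave the first constant approximation for unconstrained non-monotone submodular maximization, and Buchbinder et al.~\cite{BFNS12} obtained the optimal ratio $1/2$. Under a matroid constraint, Buchbinder and Feldman~\cite{BF24} gave a $0.401$-approximation; see Feldman and Kuhnle~\cite{FK26} for a recent hardness result. For $k$-extendible systems, Feldman, Harshaw and Karbasi~\cite{FHK17} obtained $k/(k+1)^2$ by running the greedy algorithm on a sample. Our unconstrained analysis uses the hybrid solutions of~\cite{BFNS12}, and our algorithm for $k$-extendible systems combines the sampling idea of~\cite{FHK17} with the greedy algorithm of~\cite{FI14}.

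The supermodular degree has also been studied in secretary problems~\cite{FI17}, and was generalized to the supermodular width in~\cite{CTZ19}. These works deal with monotone functions.

For monotone functions under a cardinality constraint, \cite{FI14} ruled out a constant ratio under the Small-Set Expansion Hypothesis. Our reduction works on tuples of vertices, as in~\cite{RS10,RST12}. Its tests resemble the subcube test of Bansal and Khot~\cite{BK09}, which Manurangsi~\cite{M17} combined with this hypothesis. We bound the degree by random sparsification, following Trevisan~\cite{T01}.

\section{Preliminaries}
Throughout, $f:2^V\to\mathbb{R}_{\ge0}$ is an arbitrary non-negative function and $n=|V|$. We write $f(U\mid X)=f(X\cup U)-f(X)$, use $X+u$ and $X-u$ for adding and removing an element, and let $y^+=\max\{y,0\}$. The optimal value is denoted by $\OPT$. Ratios and running times of randomized algorithms are in expectation.

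\subsection{Independence systems}
A \textsf{uniform matroid} allows all sets of size at most a given number $K$. A hereditary family $\cI\subseteq2^V$ is $k$-\textsf{extendible} if, whenever $T\subseteq S\in\cI$ and $T+u\in\cI$, there is $Y\subseteq S\setminus T$ with $|Y|\le k$ and $(S\setminus Y)+u\in\cI$. It is a $k$-\textsf{system} if, within every set, the sizes of the maximal members of $\cI$ differ by a factor of at most $k$.

\subsection{Degrees of dependency}
\begin{definition}[Supermodular degree~\cite{FI13}]
The \textsf{supermodular graph} $G$ of $f$ joins two distinct elements $u,v$ if $f(u\mid X+v)>f(u\mid X)$ for some $X\subseteq V\setminus\{u,v\}$. This condition is symmetric in $u$ and $v$. The \textsf{supermodular degree} of $f$ is the maximum degree of $G$.
\end{definition}

Let $d\ge2$ be an upper bound on the supermodular degree, and let $D=d+1$. We denote by $N_r(U)$ the set of elements within distance $r$ of $U$ in $G$, and write $N$ for $N_1$. Thus $u\in N(u)$ and $|N_r(u)|\le D^r$. Two sets are \textsf{apart} if they are disjoint and no edge joins them. Applying the definition one pair of elements at a time gives the following.

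\begin{observation}\label{ob:dr}
If $X\subseteq Y$ and $Y\setminus X$ is apart from $U$, then $f(U\mid Y)\le f(U\mid X)$.
\end{observation}

The \textsf{contraction} of $f$ by $B$ is the function $f_B(X)=f(B\cup X)$. It is non-negative and obeys Observation~\ref{ob:dr} with the same graph $G$. The same is true of the function $X\mapsto f(V\setminus X)$.

\subsection{Representing the input}
We use the model of~\cite{FI14}. An algorithm may query the value of any set, test whether a set is feasible, and ask for the neighbors of an element in $G$. In our hardness results all three kinds of queries can be answered in polynomial time.

\subsection{Our results}
Our main result determines the approximability of the problem under a uniform matroid constraint up to logarithmic factors.

\begin{theorem}\label{th:uniform}
For every fixed $d$, there is a randomized polynomial time $\Omega(1/(d^{3/2}\log^2d))$-approximation algorithm for maximizing a non-negative function subject to a uniform matroid constraint. Once $K$ exceeds a fixed polynomial in $d$, its running time is $\Poly(n,2^{d^2})$.
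\end{theorem}

\begin{theorem}\label{th:hardness}
Assume the Small-Set Expansion Hypothesis and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. There is a constant $c$ such that, for every large enough fixed $d$, no randomized polynomial time algorithm for this problem has ratio $c\log^{12}d/d^{3/2}$. For monotone functions, no such algorithm has ratio $c\log^6d/d$.
\end{theorem}

Without a constraint, the loss is nearly linear in $d$.

\begin{theorem}\label{th:unconstrained}
There is a randomized $\Omega(1/(d\log d))$-approximation algorithm of $\Poly(n,2^d)$ time complexity for unconstrained maximization of a non-negative function. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is a constant $c$ such that the ratio $c\log^2d/d$ cannot be achieved in polynomial time for any large enough fixed $d$.
\end{theorem}

Finally, we consider the main setting of~\cite{FI14}.

\begin{theorem}\label{th:extendible}
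For every $\ee\in(0,1/2]$, there is a randomized algorithm of $\Poly(n,2^d)$ time complexity for maximizing a non-negative function subject to a $k$-extendible system, with ratio
\[
 \frac{1}{(1+O(\ee))\,k(d+1)+O(\ee^{-2}d^3\log^2d)}\enspace.
\]
\end{theorem}

For fixed $d$ and growing $k$, this matches the monotone guarantee of~\cite{FI14} up to a factor of $1+o(1)$. By their hardness result, it is then optimal up to a factor of $O(\log(kd))$.\footnote{No such theorem holds for $k$-systems, about which~\cite{FI14} also asks. Given a graph, create two elements for each vertex, and call a vertex \emph{full} in $S$ if both are in $S$. Let $S$ be feasible if its full vertices form an independent set, and let $f(S)$ count them. A maximal feasible subset of $X$ meets every pair that $X$ meets, so this is a $2$-system. The function is monotone and has degree $1$, yet the problem is \textsc{Maximum Independent Set}.}

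\section{Consequences of non-negativity}
The three lemmas of this section use only non-negativity and Observation~\ref{ob:dr}, so they apply to contractions as well. The first says that a set whose value can be decreased in many separate ways must be valuable.

\begin{lemma}\label{le:drops}
If $U_1,\dots,U_m$ are pairwise apart, then $f(X)\ge\sum_j(-f(U_j\mid X))^+$ for every set $X$.
\end{lemma}
\begin{proof}
Add to $X$, one after the other, the sets with $f(U_j\mid X)<0$. By Observation~\ref{ob:dr}, each changes the value by at most $f(U_j\mid X)$. The final value is non-negative.
\end{proof}

\begin{lemma}\label{le:sample}
If $J$ contains each element independently with probability at most $s$, then $\E[f(X\setminus N(J))]\ge(1-sD^3)f(X)$.
\end{lemma}
\begin{proof}
Color $V$ with $D^3$ colors so that elements of the same color are at distance at least $4$. Their neighborhoods are then pairwise apart. Hence, for every $X'$, the function $g(I)=f(X'\setminus N(I))$ is non-negative and submodular on the subsets of one color class. Such a function satisfies $\E[g(I)]\ge(1-s)g(\varnothing)$ whenever $I$ contains each element with probability at most $s$ \cite[Lemma~2.2]{BFNS14}. Apply this to the color classes one at a time.
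\end{proof}

We often generate $J$ as follows. Give each element an independent exponential clock of rate $1$, let $J_s$ be the set of elements whose clock rings by time $s$, and let $\Pi_s=N(J_s)$. Then $\Pr[v\in\Pi_s]\le sD$, and for every set function $F$,
\begin{equation}\label{eq:derivative}
 \frac{\mathrm d}{\mathrm ds}\E[F(J_s)]=\sum_{t\in V}\E[F(J_s+t)-F(J_s)]\enspace.
\end{equation}

The third lemma collects gains from many overlapping balls. Fix a radius $\rho\in\{1,2\}$, write $X^t=X\setminus N_\rho(t)$, and define the \textsf{local gain} at $t$ by
\[
 \gamma_t(X)=\max\{f(U\mid X^t\cup A) : A,U\subseteq X\cap N_\rho(t),\ A\cap U=\varnothing\}\ge0\enspace.
\]
Let $L=\lceil3\log_2D\rceil$. An element $t$ is \textsf{crowded} by a multiset $C$ of elements if some $x\in N_\rho(t)$ has at least $L$ members of $C$ within distance $\rho+1$. A member $t$ of $C$ is \textsf{good} if it is not crowded by the other members. If $C$ is a Poisson process with intensity at most $1/(16D^{\rho+1})$ at each element, then
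\begin{equation}\label{eq:crowded}
 \Pr[t\text{ is crowded by }C]\le D^\rho\,16^{-L}\le D^{-10}\enspace.
\end{equation}

\begin{lemma}\label{le:blocks}
Given $X$ and $C$, one can sample in time $\Poly(n,|C|,2^{D^\rho})$ a set $Y\subseteq X$ with $\sum_{\text{good }t\in C}\gamma_t(X)\le O(\log^2D)\cdot\E[f(Y)]$.
\end{lemma}
\begin{proof}
For each good member $t$, let $A_t,U_t$ attain $\gamma_t(X)$. Perform $R=\lceil eL\ln(2D^\rho)\rceil$ rounds, and in each round choose every good member independently with probability $1/L$. Call $x\in U_t$ \emph{free} in a round if $t$ is the only chosen member within distance $\rho+1$ of $x$. This happens with probability at least $1/(eL)$. Hence, with probability at least $1/2$, every element of $U_t$ is free in some round.

Let $U_t^j$ be the set of elements of $U_t$ that are first free in round $j$. Put $A_t^j=A_t\cup\bigcup_{i<j}U_t^i$ and $g_t^j=f(U_t^j\mid X^t\cup A_t^j)$. When all of $U_t$ becomes free, the numbers $g_t^j$ add up to $\gamma_t(X)$. Thus $\E[\sum_j(g_t^j)^+]\ge\gamma_t(X)/2$.

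We build a set $Y_j$ for round $j$. Start with $X$, and delete $N_\rho(t)\setminus A_t^j$ for every chosen $t$. Then add, one after the other, the sets $U_t^j$ with $g_t^j>0$. When $U_t^j$ is added, the current set is contained in $X^t\cup A_t^j$, because the sets added earlier avoid $N_\rho(t)$. The missing elements lie in balls of radius $\rho$ around other chosen members, so they are apart from $U_t^j$. By Observation~\ref{ob:dr}, the addition gains at least $g_t^j$. Therefore $f(Y_j)\ge\sum_t(g_t^j)^+$, and we return the best of the $R$ sets.
\end{proof}

We also use the Mecke equation \cite[Theorem~4.1]{LP17}: a Poisson process $C$ of intensity $\mu$ satisfies $\E[\sum_{\omega\in C}g(\omega,C-\omega)]=\int\E[g(\omega,C)]\,\mathrm d\mu(\omega)$ for every non-negative $g$.

\section{Uniform matroid constraint}
In this section we prove Theorems~\ref{th:uniform} and~\ref{th:hardness}.

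\subsection{Algorithm for uniform matroid constraint (Proof of Theorem~\ref{th:uniform})}
We may assume that $D$ exceeds a large constant. We also assume $K\ge D^{10}$, since otherwise exhaustive search takes polynomial time for fixed $d$. Let $M$ be the largest value of $f$ on a subset of a neighborhood $N(v)$. By Observation~\ref{ob:dr}, every marginal contribution of an element is at most $M\le\OPT$. In particular,
\begin{equation}\label{eq:size}
 f(X)\le(|X|+1)\cdot\OPT\qquad\text{for every }X\subseteq V\enspace.
\end{equation}
All local gains in this section have radius $\rho=1$.

The algorithm has two ingredients. The first finds a random set $S$ with the following property: unless $S$ is itself valuable, the elements of any feasible set $O$ add little to $S$. A greedy choice does not achieve this, since dependencies added later may erase the contributions of earlier elements. We use regret minimization instead. The second ingredient shows that $S$ cannot damage $O$ much, unless another good solution can be found by leaving random neighborhoods empty.

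\subsubsection{Random sets with small marginal contributions}
Fix a contraction $h$ of $f$, a density $p\in[D^{-3},1]$, a \textsf{base set} $W_0\subseteq V$ and a set $\Sigma\subseteq V$ of \textsf{sites}. A \textsf{strategy} $\theta=(\alpha,\beta,\kappa)$ consists of:
\begin{itemize}
\item numbers $\alpha_{v,T}\ge0$, for $v\in T\subseteq N(v)$, such that $\sum_T\alpha_{v,T}\le p/(100D)$ for each $v$ and $\sum_{v,T}\alpha_{v,T}\le pK/(100D)$;
\item for each $v$, a distribution $(\beta_{v,T})_T$ over the same sets $T$;
\item for each site $t$, a distribution $(\kappa_{t,T})_T$ over the subsets of $N_2(t)$.
\end{itemize}
A strategy generates \textsf{particles} and \textsf{probes}, each having a location and a set called its \textsf{mark}. All the counts below are independent Poisson variables.
\begin{itemize}
\item The number of root particles at $v$ with mark $T$ has mean $\alpha_{v,T}$.
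\item Every particle at $u$ has, for each $v\in N(u)$, child particles at $v$ with mark $T$. Their number has mean $\beta_{v,T}/(2D)$.
\item The number of probes at a site $t$ with mark $T$ has mean $\kappa_{t,T}/(16D^2)$.
\end{itemize}
Let $S$ be the union of $W_0$ and all the marks. A particle has at most $1/2$ children in expectation. Hence the expected number of particles is at most $pK/(50D)$ in total, and at most $p/(50D)$ at each element. In particular, each element lies in the mark of some particle with probability at most $p/50$.

Define $a_v(X)=h(v\mid X-v)^+$ if $v\in X$, and $a_v(X)=0$ otherwise. Local gains are taken with respect to $h$.

\begin{lemma}\label{le:balance}
Let $\Pi,\Pi'$ be efficiently samplable random sets, drawn independently of $\theta$ and $S$. In time $\Poly(n,2^{D^2})$ one can sample a strategy $\theta$ such that, for every $O$ with $|O|\le K$ and all sets $T_v$ with $v\in T_v\subseteq N(v)$,
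\begin{align}
 \sum_{v\in O}\E\big[a_v((S\cup T_v)\setminus\Pi)\big]
   &\le O(D/p)\cdot\E[h(S\setminus\Pi)]+\OPT/D^3\enspace,\label{eq:marginals}\\
 \sum_{t\in\Sigma}\E\big[\chi_t\cdot\gamma_t((S\cup O)\setminus\Pi')\big]
   &\le O(D^2\log^2D)\cdot\E[h(Y)]+\OPT/D^3\enspace.\label{eq:gains}
\end{align}
Here $\chi_t$ indicates that $t$ is not crowded by the probes, and $Y$ is obtained by applying Lemma~\ref{le:blocks} to $S\setminus\Pi'$ and the probes. The expectations include the choice of $\theta$.
\end{lemma}
\begin{proof}
Let $n_v$ be the number of particles located in $N(v)$. An outcome of the process and of $\Pi,\Pi'$ defines payoff vectors
\[
 g^\alpha_{v,T}=\frac{a_v((S\cup T)\setminus\Pi)}{1+n_v}\enspace,\qquad
 g^\beta_{v,T}=\frac{n_v}{2D}\,g^\alpha_{v,T}\enspace,\qquad
 g^\kappa_{t,T}=\frac{\chi_t\cdot\gamma_t((S\cup T)\setminus\Pi')}{16D^2}\enspace.
\]
All entries lie in $[0,M]$.

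Run projected gradient ascent separately on $\alpha$, $\beta$ and $\kappa$. In each round, draw one outcome from the current strategy and use its payoff vectors. Over $R$ rounds, on a convex set of diameter $\Delta$ and with payoff vectors of norm at most $\Gamma$, the average payoff of this method is within $O(\Delta\Gamma/\sqrt R)$ of that of any fixed point~\cite{Z03}. We return the strategy of a uniformly random round. For a suitable $R=\Poly(n,2^{D^2})$, every fixed feasible $\alpha^*$ then satisfies
\[
 \E\langle\alpha^*,g^\alpha\rangle\le\E\langle\alpha,g^\alpha\rangle+M/D^{10}\enspace,
\]
and the same holds for $\beta$ and $\kappa$.

We first bound the payoff of a strategy against its own outcomes. Let $X=S\setminus\Pi$. Order the particles at random, and keep a particle at $v$ if it comes first among those located in $N(v)$. The kept particles have distinct, non-adjacent locations. Remove from $X$ those locations $v$ with $a_v(X)>0$. By Observation~\ref{ob:dr}, each removal loses at least $a_v(X)$. Non-negativity and averaging over the order give
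\begin{equation}\label{eq:particles}
 h(X)\ge\sum_{\text{particles }\omega}a_{v(\omega)}(X)/n_{v(\omega)}\enspace,
\end{equation}
where $v(\omega)$ is the location of $\omega$.

Keep only the childless particles in this sum. Given the first $j$ generations, the family trees starting in generation $j+1$ form a Poisson process. Each of these trees is a single particle with probability at least $e^{-1/2}>1/2$. Inserting a childless particle at $v$ with mark $T$ replaces $S$ by $S\cup T$ and $n_v$ by $n_v+1$. Applying the Mecke equation to each generation and summing, we get from~\eqref{eq:particles}
\[
 \E\langle\alpha,g^\alpha\rangle+\E\langle\beta,g^\beta\rangle\le2\,\E[h(S\setminus\Pi)]\enspace.
\]

Now compare with $\alpha^*_{v,T_v}=p/(100D)$ and $\beta^*_{v,T_v}=1$ for $v\in O$. The other entries of $\alpha^*$ are zero, and the other distributions in $\beta^*$ are arbitrary. Since
\[
 \frac{p/(100D)+n_v/(2D)}{1+n_v}\ge\frac p{100D}\enspace,
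\]
this comparison proves~\eqref{eq:marginals}. (The children were introduced to make this inequality hold even when $n_v$ is large.)

Similarly, the Mecke equation and Lemma~\ref{le:blocks} give
\[
 \E\langle\kappa,g^\kappa\rangle=\E\Big[\sum_{\text{good probes }t}\gamma_t(S\setminus\Pi')\Big]\le O(\log^2D)\cdot\E[h(Y)]\enspace.
\]
Compare with the $\kappa^*$ that always uses the mark $O\cap N_2(t)$ at $t$. By Observation~\ref{ob:dr}, adding the rest of $O$ can only decrease $\gamma_t$. This proves~\eqref{eq:gains}.
\end{proof}

\paragraph{Overflows.}
We will impose limits on the numbers of particles and probes, and call a violation an \textsf{overflow}. Each limit is at least $\sqrt K$, and at least twice our upper bound on the expected count. The total progeny of a branching process with Poisson$(1/2)$ offspring has a finite exponential moment. Hence, for every $y$ above the limit, the count exceeds $y$ with probability $e^{-\Omega(y)}$. By~\eqref{eq:size}, all quantities below are at most $\OPT$ times a polynomial in $K$ and these counts. Since $K\ge D^{10}$, discarding outcomes with an overflow changes each expectation by at most $\OPT/D^{10}$. We absorb these errors without further comment.

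\subsubsection{Bounding the damage}
Let $h=f_B$, let $O,W\subseteq V$, and let $s>0$. The \textsf{damage} of $t\in W$ is the random variable
\[
 \delta_t(W)=\max\big(\{0\}\cup\{-h(t\mid Q) : Q+t\subseteq(O\cup W)\setminus\Pi_s\}\big)\enspace.
\]
The algorithm cannot compute it, because it does not know $O$. Nevertheless, it can turn large damage into a good solution.

\begin{lemma}\label{le:damage}
Given $B$ with $|B|\le K/4$, $W$ with $|W|\le K/8$, and $s\le1/D$, one can sample in time $\Poly(n,2^{D^2})$ a feasible set $A$ such that, for every $O$ with $|O|\le K$,
\[
 s\sum_{t\in W}\E[\delta_t(W)]\le O(D\log^2D)\cdot\E[f(A)]+O(\OPT/D^3)\enspace.
\]
\end{lemma}
\begin{proof}
\emph{Isolating large marginal contributions.} Let $m=\lfloor K/(8D^6)\rfloor$ and start with $Z=\varnothing$. For $j=1,\dots,m$, choose $x_j\notin N_3(\{x_1,\dots,x_{j-1}\})$ and $T_j\subseteq N(x_j)-x_j$ maximizing $w_j=h(x_j\mid Z\cup T_j)$, and add $T_j+x_j$ to $Z$. Stop early if no element is available. Let $F$ be the set of chosen elements $x_j$. The sets $T_j+x_j$ are pairwise apart. We claim that
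\begin{equation}\label{eq:light}
 h_Z(x\mid Q)\le4\,\OPT/m\qquad\text{for all }x\notin N_3(F)\text{ and }Q\subseteq V\enspace.
\end{equation}
If such an $x$ exists, all $m$ steps were performed. By Observation~\ref{ob:dr} and the greedy choice, the left side is at most $\min_jw_j^+$. So we may assume that all the $w_j$ are positive.

Build a set $P$ by going over $j=1,\dots,m$ and adding $T_j+x_j$ whenever this increases $h(P)$ by at least $w_j/2$. When step $j$ is skipped, we have $h(T_j\mid P)\le-w_j/2$, because $h(x_j\mid P\cup T_j)\ge w_j$. This inequality persists as $P$ grows. Thus the final $h(P)$ is at least half the total weight of the added steps and, by Lemma~\ref{le:drops}, at least half the total weight of the skipped steps. As $B\cup P$ is feasible, $\sum_jw_j\le4\,\OPT$. This proves~\eqref{eq:light}.

\medskip\noindent\emph{The procedure.} We apply Lemma~\ref{le:balance} twice, both times with $p=1$.
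\begin{enumerate}
\item Use the function $h'=h$, the sites $\Sigma=W\cap N_4(F)$ and the base set $W\cup N_2(\Sigma)$.
\item Use the function $h'=h_Z$, the sites $\Sigma=W\setminus N_4(F)$ and the base set $W$.
\end{enumerate}
In both runs, $\Pi=N(J_s\cap\Sigma)$, and $\Pi'=N(J_\sigma\cap\Sigma)$ for a uniformly random $\sigma\in[0,s]$. Each run yields two candidates, $S\setminus\Pi$ and $Y$, to which we add the contracted elements. We limit the number of particles to $K/(8D)$ and the number of probes to $K/(8D^2)$. Since $|N_6(F)|\le K/8$, the candidates are feasible unless there is an overflow. Let $A$ be the best feasible candidate, or $\varnothing$ if there is none.

\medskip\noindent\emph{Analysis.} Fix one of the runs, and let $X_\sigma=(S\cup O)\setminus N(J_\sigma\cap\Sigma)$. We claim that, for $\sigma\le s$, $X=X_\sigma$ and $t\in\Sigma$,
\begin{equation}\label{eq:hole}
 h'(X^t)-h'(X)\ge\delta_t(W)-2\gamma_t(X)\enspace.
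\end{equation}
If $\delta_t(W)=0$, this follows from the definition of $\gamma_t$. Otherwise let $Q$ attain the damage, and note that $Q+t\subseteq X$. Go from $X^t$ to $X$ by adding first $Q\cap N(t)$, then $t$, and then the rest of $X\cap N(t)$. The first and last steps gain at most $\gamma_t(X)$ each. Before the middle step, the current set contains $Q$ and agrees with it on $N(t)$. In the second run, moreover, $Z$ is apart from $t$. So the middle step loses at least $\delta_t(W)$ by Observation~\ref{ob:dr}, which proves~\eqref{eq:hole}.

By~\eqref{eq:derivative}, the derivative of $\E[h'(X_\sigma)]$ is the expected sum of the left sides of~\eqref{eq:hole} over $t\in\Sigma$. Integrating over $[0,s]$ and using $h'(X_0)\ge0$, we get
\begin{equation}\label{eq:integrated}
 s\sum_{t\in\Sigma}\E[\delta_t(W)]\le\E[h'((S\cup O)\setminus\Pi)]+2s\sum_{t\in\Sigma}\E[\gamma_t((S\cup O)\setminus\Pi')]\enspace.
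\end{equation}

To bound the first term, order $O$, and let $T_v$ consist of $v$ and its earlier neighbors in $O$. Adding the elements of $O\setminus\Pi$ in this order, Observation~\ref{ob:dr} gives
\begin{equation}\label{eq:chain}
 h'((S\cup O)\setminus\Pi)\le h'(S\setminus\Pi)+\sum_{v\in O}a_v((S\cup T_v)\setminus\Pi)\enspace.
\end{equation}
By~\eqref{eq:marginals}, the expectation of the right side is $O(D)\,\E[f(A)]+O(\OPT/D^3)$.

For the second term we use~\eqref{eq:gains}, so it remains to account for crowded sites. In the first run, all marks of probes lie in the base set. Hence $\chi_t$ is independent of the local gain, and by~\eqref{eq:crowded} omitting it costs a factor of at most $2$. In the second run, \eqref{eq:light} bounds every local gain by $4D\cdot\OPT/m=O(D^7\OPT/K)$. By~\eqref{eq:crowded}, the crowded sites then contribute $O(\OPT/D^3)$ in total. Since $s\le1/D$, in both runs the second term of~\eqref{eq:integrated} is $O(D\log^2D)\,\E[f(A)]+O(\OPT/D^3)$. The two sets of sites partition $W$, so adding up the two runs completes the proof.
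\end{proof}

\subsubsection{Combining the two ingredients}
Lemma~\ref{le:damage} is strongest for $s=1/D$, but deleting $\Pi_{1/D}$ might by itself ruin the optimal solution. We therefore start with a very small $s$ and double it repeatedly. If a slight deletion ruins the optimal solution, then its elements have unusually large marginal contributions, and a correspondingly smaller density $p$ suffices to exploit them. Let
\[
 s_i=\frac{2^i}{2D^3}\enspace,\qquad m_i=\Big\lceil\frac{\log D}{s_i\sqrt D}\Big\rceil\enspace,\qquad p_i=\frac1{m_i}\enspace,
\]
and let $\ell=O(\log D)$ be the last index with $s_\ell\le1/D$.

\begin{algorithm}[ht]
\caption{\textsf{Sample and Protect}$(f,K)$}\label{alg:uniform}
Initialize: $B_0\leftarrow\varnothing$.\\
\For{$i=0$ \KwTo $\ell$}{
 Obtain a strategy from Lemma~\ref{le:balance} for $h=f_{B_i}$, $p=p_i$, $\Pi=\Pi_{s_i}$ and $W_0=\Sigma=\varnothing$.\\
 Draw independent sets $S^1,\dots,S^{m_i}$ from this strategy, and let $W$ be their union.\\
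 Obtain $A_i$ by applying Lemma~\ref{le:damage} to $B_i$, $W$ and $s_i$.\\
 Draw a fresh copy $\Pi^{(i)}$ of $\Pi_{s_i}$, and let $B_{i+1}\leftarrow B_i\cup(S^1\setminus\Pi^{(i)})$.
}
Return the best of the sets $A_i$ and $B_i$.
\end{algorithm}

In each iteration we limit the number of particles to $K/(8D)$ for $W$, and to $K/(4D(\ell+1))$ for $S^1$. This ensures $|W|\le K/8$ and $|B_i|\le K/4$. On such an overflow the algorithm stops and returns the best set found so far.

Let $\ALG$ be the expected value of the output. Let $O_0$ be an optimal solution, and let $O_{i+1}=O_i\setminus\Pi^{(i)}$. In the next two proofs we condition on the first $i$ iterations, and write $h=f_{B_i}$, $O=O_i$ and $\Pi=\Pi^{(i)}$. We use the shorthand
\[
 \mathcal{E}=D^{3/2}\log D\cdot\ALG+\OPT/D^2\enspace.
\]

\begin{lemma}\label{le:add}
For $0\le i\le\ell$, $\E[f(B_i\cup O_{i+1})]-\E[f(B_{i+1}\cup O_{i+1})]\le O(\mathcal E)$.
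\end{lemma}
\begin{proof}
Let $\delta_t^j=\delta_t(S^j)$ if $t\in S^j$, and $\delta_t^j=0$ otherwise, where damage is measured with respect to $\Pi$. Adding $S^1\setminus\Pi$ to $O\setminus\Pi$ one element at a time loses at most $\sum_t\delta_t^1$.

Given the strategy and $\Pi$, the variables $\delta_t^1,\dots,\delta_t^{m_i}$ are independent and identically distributed. Each is non-zero with probability at most $p_i/50$. Counting only the outcomes in which exactly one is non-zero gives $\E[\max_j\delta_t^j]\ge(m_i/2)\,\E[\delta_t^1]$. This maximum is at most $\delta_t(W)$ for $t\in W$, and is zero otherwise. So the expected loss is at most $2p_i\,\E[\sum_{t\in W}\delta_t(W)]$. The claim follows from Lemma~\ref{le:damage}, as $p_i/s_i\le\sqrt D/\log D$.
\end{proof}

\begin{lemma}\label{le:remove}
For $0\le i<\ell$, $\E[f(B_{i+1}\cup O_{i+1})]-\E[f(B_{i+1}\cup O_{i+2})]\le O(\mathcal E)$.
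\end{lemma}
\begin{proof}
Remove the elements of $O\cap\Pi^{(i+1)}$ from $O$ in a fixed order. Let $T_v$ be the part of $O\cap N(v)$ that remains just before $v$ is removed. By Observation~\ref{ob:dr}, this removal decreases $h((S^1\cup O)\setminus\Pi)$ by at most $a_v((S^1\cup T_v)\setminus\Pi)$.

The event $v\in\Pi^{(i+1)}$ has probability at most $2s_iD$. This event and the set $T_v$ are independent of $S^1$ and $\Pi$. Hence the expected loss is at most
\[
 2s_iD\sum_{v\in O}\ \max_{v\in T\subseteq N(v)}\E\big[a_v((S^1\cup T)\setminus\Pi)\big]\enspace.
\]
Now apply~\eqref{eq:marginals}, noting that $h(S^1\setminus\Pi)=f(B_{i+1})$ and $s_iD^2/p_i=O(D^{3/2}\log D)$.
\end{proof}

\begin{corollary}
Algorithm~\ref{alg:uniform} is an $\Omega(1/(d^{3/2}\log^2d))$-approximation algorithm.
\end{corollary}
\begin{proof}
By Lemma~\ref{le:sample}, $\E[f(B_0\cup O_1)]\ge\OPT/2$. Applying~\eqref{eq:chain} and~\eqref{eq:marginals} to the last iteration gives $\E[f(B_{\ell+1}\cup O_{\ell+1})]=O(\mathcal E)$, since $D/p_\ell=O(D^{3/2}\log D)$. Lemmas~\ref{le:add} and~\ref{le:remove} connect these two quantities in $2\ell+1$ steps. Therefore,
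\[
 \OPT/2\le O(D^{3/2}\log^2D)\cdot\ALG+O(\log D/D^2)\cdot\OPT\enspace,
\]
and the last term is at most $\OPT/4$ for large $D$.
\end{proof}

\subsection{Hardness (Proof of Theorem~\ref{th:hardness})}
The \emph{measure} of a vertex set in a regular graph is its fraction of the vertices. Its \emph{expansion} is the probability that one step of a random walk, started at a random member, leaves it. The following hypothesis is due to Raghavendra and Steurer~\cite{RS10}.

\begin{hypothesis}[Small-Set Expansion]
For every $\eta>0$ there is $\delta>0$ such that it is NP-hard to distinguish regular graphs having a set of measure $\delta$ and expansion at most $\eta$ (the YES case) from those in which every set of measure $\delta$ has expansion at least $1-\eta$ (the NO case).
\end{hypothesis}

Our function will be a product of two counts: the number of \textsf{rewards} contained in the solution, and the number of \textsf{guards} disjoint from it. In the NO case, a small solution contains few rewards, and a large one hits almost all the guards.

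Fix a large $d$, and let
\[
 a=\lceil7\ln d\rceil,\quad b=\lceil\sqrt d\,\rceil,\quad m=\lceil5\ln d\rceil,\quad \tau=2\ln(8d),\quad \Lambda=64am^2\tau\enspace.
\]
Apply the hypothesis with $\eta=(8d)^{-m}/(16m\Lambda^2)$. We may assume $\delta\le2\eta$, since otherwise a random set shows that there are no large NO instances. Put $R=\lfloor1/(2a\delta)\rfloor$ and $r=\lfloor R/(34m^2\tau)\rfloor$. Then $R\ge1/(4a\delta)$ and $r\delta=\Theta(1/\log^4d)$.

Let $\Omega$ be the vertex set of two disjoint copies of the given graph. In the NO case, a uniformly random $x\in\Omega$ and a random neighbor $x'$ of $x$ satisfy
\begin{equation}\label{eq:sse}
 \Pr[x,x'\in T]\le8\Lambda^2\eta\delta\qquad\text{for every }T\subseteq\Omega\text{ of measure at most }\Lambda\delta\enspace.
\end{equation}
To see this, project $T$ to the original graph and pad it to a measure between $\delta$ and $2\Lambda\delta$. A random subset of measure $\delta$ retains each internal edge with probability at least $1/(8\Lambda^2)$. On the other hand, it contains at most an $\eta\delta$ fraction of all edges.

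The ground set is $V=\Omega^R$, which has polynomial size, and $K=n/2$. A \textsf{seed} is a uniformly random $z\in\Omega^r$. To generate a \textsf{draw} from $z$, replace each coordinate by a random neighbor, append $R-r$ uniformly random vertices, and permute the coordinates at random. A draw from a random seed is uniform in $V$.

\begin{lemma}\label{le:sampler}
In the NO case, let $S\subseteq V$ have measure $\mu\ge1/d$. Then, for all but a $d^{-2}$ fraction of the seeds, a draw lands in $S$ with probability more than $\mu/2$.
\end{lemma}
\begin{proof}
Average the indicator of $S$ over all permutations of the coordinates, add $\mu/4$, and call the result $F$. Let $G_j$ be the expectation of $F$ on a draw, given $z_1,\dots,z_j$. We bound the growth of $\E[G_j^{-m}]$.

Fix $z_1,\dots,z_j$, where $j<r$. Average $F$ over the random neighbors of these vertices and divide by $G_j$. This gives a symmetric probability density on $\Omega^{R-j}$ that is bounded by $8d$. Write its marginal density on one coordinate as $1+\varphi$. Then
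\[
 G_{j+1}=G_j\cdot(1+\psi(z_{j+1}))\enspace,
\]
where $\psi(x)$ is the average of $\varphi$ over the neighbors of $x$. Note that $\E\psi=\E\varphi=0$ and $1+\psi\ge1/(8d)$.

Let $\vartheta(y)=(1+y)\ln(1+y)-y$, which is convex and non-negative. With respect to a product measure, the relative entropies of the marginals of a distribution add up to at most its own relative entropy, which here is at most $\ln(8d)$. Together with Jensen's inequality, this gives
\[
 \E[\vartheta(\psi)]\le\E[\vartheta(\varphi)]\le\frac{\ln(8d)}{R-j}\le\frac\tau R\enspace.
\]

Let $T=\{\varphi<-1/(2m)\}$ and $T'=\{\psi<-1/m\}$. Since $\vartheta(y)\ge y^2/2$ on $[-1,0]$, the measure of $T\cup T'$ is at most $16m^2\tau/R\le\Lambda\delta$. Since $\varphi\ge-1$, a step from a vertex of $T'$ lands in $T$ with probability at least $1/(2m)$. By~\eqref{eq:sse}, the measure of $T'$ is thus at most $16m\Lambda^2\eta\delta\le(8d)^{-m}/R$.

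For $y\ge-1/m$, we have $(1+y)^{-m}\le1-my+16m^2\vartheta(y)$. Indeed, the two sides agree to first order at $0$, and the second derivative of the left side is at most $8m(m+1)/(1+y)\le16m^2\vartheta''(y)$. Treating $T'$ separately, we obtain
\[
 \E[(1+\psi)^{-m}]\le1+16m^2\tau/R+1/R\le1+17m^2\tau/R\enspace.
\]
By the choice of $r$, it follows that $\E[G_r^{-m}]\le2G_0^{-m}$. Now $G_0=5\mu/4$, while an exceptional seed has $G_r\le3\mu/4$. By Markov's inequality, such seeds have probability at most $2(3/5)^m\le d^{-2}$.
\end{proof}

\paragraph{The instance.}
Sample $\lfloor nd/(16a^2)\rfloor$ rewards and $\lfloor n/64\rfloor$ guards, each from its own independent seed. A reward consists of $a$ independent draws from its seed, and a guard of $b$ such draws. Delete every set with a repeated draw. Also delete every reward having an element that lies in more than $d/(2a)$ rewards, and every guard having an element that lies in more than $d/(2b)$ guards. Both thresholds are at least eight times the corresponding mean. Hence each set is deleted with probability $e^{-\Omega(\sqrt d)}+o(1)$.

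Let $P(S)$ be the number of remaining rewards contained in $S$, and let $Q(S)$ be the number of remaining guards disjoint from $S$. Define $f(S)=P(S)\cdot Q(S)$. This is a sum of terms, one for each pair of a reward and a guard. In such a term, $v$ can increase the marginal contribution of $u$ only if both lie in the reward or both lie in the guard. Thus $f$ and $P$ have supermodular degree at most $d$.\footnote{To answer neighbor queries exactly, let $G$ join all pairs that share a reward or a guard, and add $|E(G[S])|/(nd)\le1$ to the objective. As $f$ and $P$ vanish on sets of size at most $2$, the supermodular graph is then exactly $G$.}

\begin{lemma}\label{le:yes}
In the YES case, with probability at least $0.9$, some feasible set $O$ has $P(O)=\Omega(nd/\log^6d)$ and $Q(O)=\Omega(n/\log^4d)$.
\end{lemma}
\begin{proof}
Let $A^+,A^-\subseteq\Omega$ be the two copies of the non-expanding set. Each has measure $\delta/2$. Let $O$ consist of the tuples having a coordinate in $A^+$ and none in $A^-$. Its measure is at most $R\delta/2\le1/2$, so it is feasible.

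Consider a reward before its draws are permuted. For $i\le r$, consider the event that in all $a$ draws, coordinate $i$ lies in $A^+$ and no other coordinate lies in $A^+\cup A^-$. Its probability is at least $(\delta/2)(1-a\eta)(1-aR\delta)\ge\delta/8$. These $r$ events are disjoint, and each implies that the reward is contained in $O$.

A guard avoids $O$ if, for some $i\le r$, coordinate $i$ lies in $A^-$ in all $b$ draws. These $r$ events are independent, and each has probability at least $(\delta/2)(1-b\eta)\ge\delta/4$.

So every sampled reward or guard counts for $O$ with probability $\Omega(r\delta)=\Omega(1/\log^4d)$. The lemma follows from the Chernoff bound, and from Markov's inequality for the number of deleted sets.
\end{proof}

\begin{lemma}\label{le:no}
In the NO case, with probability $1-o(1)$, every feasible set $S$ has $P(S)\le2n$ and $f(S)=O(n^2\log^2d/\sqrt d)$.
\end{lemma}
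\begin{proof}
Deletions only decrease $P$ and $Q$, so we ignore them. Let $\mu=4\ln d/\sqrt d$. If $S$ is feasible, Lemma~\ref{le:sampler} applied to $V\setminus S$ shows that a reward lies in $S$ with probability at most $d^{-2}+(3/4)^a\le2d^{-2}$. If $|S|=\lceil\mu n\rceil$, the same lemma shows that a guard avoids $S$ with probability at most $d^{-2}+e^{-\mu b/2}\le2d^{-2}$. In both cases the count is binomial with mean at most $n/d$. It therefore exceeds any $y\ge6n/d$ with probability at most $2^{-y}$.

Taking $y=2n$ and a union bound proves the first claim. Next, take $y=4\mu n\log_2(e/\mu)=O(n\log^2d/\sqrt d)$. There are at most $2^{y/2}$ sets of size at most $\lceil\mu n\rceil$. With probability $1-o(1)$, all of them have $P(S)\le y$, and those of size exactly $\lceil\mu n\rceil$ also have $Q(S)\le y$. Since $Q$ is non-increasing, the latter bound extends to all larger sets. As $Q\le n$ always, every feasible set has $f(S)\le2ny$.
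\end{proof}

Lemmas~\ref{le:yes} and~\ref{le:no} give a gap of $\Omega(d^{3/2}/\log^{12}d)$ for $f$, and a gap of $\Omega(d/\log^6d)$ for the monotone function $P$. This proves Theorem~\ref{th:hardness}.

\section{Unconstrained maximization}
In this section we prove Theorem~\ref{th:unconstrained}.

\subsection{Algorithm (Proof of the first part of Theorem~\ref{th:unconstrained})}
Let $\ell=\lceil\log_2(2D^3)\rceil$ and $\lambda_i=2^{i-\ell}$. The algorithm has phases $i=0,\dots,\ell$. In phase $i$ it samples a set $C_i$, containing each element independently with probability $\lambda_i$. It then decides all the undecided elements of $N(C_i)$, rejecting them if $i$ is even and accepting them if $i$ is odd. Let $X_i$ and $U_i$ be the accepted and the undecided elements after phase $i$, and let $Y_i=X_i\cup U_i$. Since $\lambda_\ell=1$, we have $U_\ell=\varnothing$.

Each phase $i<\ell$ also produces a candidate $S_i$. Suppose first that $i$ is even. For $u\in V$, let $R_u$ be the set of elements of $N(u)$ that would be undecided after phase $i$ if $C_i$ were replaced by $C_i-u$. Define
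\[
 b_u=\max_{T\subseteq R_u-u}\big(-f(u\mid(Y_i\setminus R_u)\cup T)\big)^+
\]
if $u\in R_u$, and $b_u=0$ otherwise. The candidate $S_i$ is the union of $Y_i$ and the maximizing sets $T$ of all $u\in C_i$ with $b_u>0$. For odd $i$, we do the same for the function $X\mapsto f(V\setminus X)$, exchanging acceptance and rejection, and complement the result. The output is the best of $S_0,\dots,S_{\ell-1}$ and $X_\ell$.

Let $O$ be an optimal solution, and consider the hybrid solutions $O_i=X_i\cup(O\cap U_i)$. The candidate of each phase pays for the loss of the next phase.

\begin{lemma}\label{le:phase}
For $0\le i<\ell$, $\E[f(O_i)-f(O_{i+1})]\le2D\cdot\E[f(S_i)]$.
\end{lemma}
\begin{proof}
By symmetry, assume that $i$ is even. Then $O_{i+1}$ is obtained from $O_i$ by adding elements of $U_i\cap N(C_{i+1})$. All intermediate sets lie between $X_i$ and $Y_i$. For $u\in U_i$ we have $R_u=N(u)\cap U_i$, so by Observation~\ref{ob:dr} adding $u$ loses at most $b_u$. Since $\Pr[u\in N(C_{i+1})]\le2\lambda_iD$, the expected loss is at most $2\lambda_iD\sum_u\E[b_u]$.

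Neither $R_u$ nor $Y_i\setminus R_u$ depends on whether $u\in C_i$. Hence $\lambda_i\sum_u\E[b_u]=\E[\sum_{u\in C_i}b_u]$. For $u\in C_i$, the set $R_u$ is disjoint from $Y_i$, and from $N(u')$ for every other $u'\in C_i$. Consequently, the elements $u\in C_i$ with $b_u>0$ are pairwise non-adjacent, and satisfy $f(u\mid S_i)\le-b_u$. Lemma~\ref{le:drops} gives $f(S_i)\ge\sum_{u\in C_i}b_u$.
\end{proof}

\begin{corollary}
The algorithm has approximation ratio at least $1/(4D\ell+2)=\Omega(1/(d\log d))$.
\end{corollary}
\begin{proof}
We have $O_\ell=X_\ell$, and $\E[f(O_0)]\ge\OPT/2$ by Lemma~\ref{le:sample}. Add up Lemma~\ref{le:phase} over all phases.
\end{proof}

\subsection{Hardness (Proof of the second part of Theorem~\ref{th:unconstrained})}
Bhangale and Khot~\cite{BK19} proved that, for every large constant $\Delta$, approximating \textsc{Maximum Independent Set} in graphs of maximum degree $\Delta$ within $O(\log^2\Delta/\Delta)$ is NP-hard under randomized reductions. Given such a graph without isolated vertices, orient its edges arbitrarily and take them as the ground set. Let $f(S)$ be the number of sinks after the edges of $S$ are reversed.

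The sinks form an independent set, and the vertices of any independent set can all be made sinks. So the two problems are equivalent. Only edges with a common endpoint can affect each other's marginal contributions. Hence the supermodular degree is at most $2\Delta-2$, and $G$ can be computed by local enumeration.

\section{$k$-Extendible system (Proof of Theorem~\ref{th:extendible})}
Algorithm~\ref{alg:extendible} runs a greedy procedure on a sample $C$, and keeps the sets it examines apart from each other. It discards most of these sets on purpose: by Lemma~\ref{le:drops}, the discarded sets certify that the accepted ones did little damage. Let $\lambda=\ee/(c_0D^3\log^2D)$ for a large constant $c_0$.

\begin{algorithm}[ht]
\caption{\textsf{Separated Greedy}$(f,\cI,\ee)$}\label{alg:extendible}
Initialize: $S\leftarrow\varnothing$, $F\leftarrow\varnothing$, and draw $C$ distributed as $J_\lambda$.\\
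Call $(u,T)$ \emph{available} if $u$ was not yet considered, $T\subseteq N(u)-u$, the set $T+u$ is disjoint from $N_2(F)$, and $S\cup T+u\in\cI$. Its \emph{weight} is $f(u\mid S\cup T)$.\\
\While{some available pair has positive weight}{
 Take an available pair $(u,T)$ of maximum weight $w$, and declare $u$ considered.\\
 \If{$u\in C$}{
  $F\leftarrow F+u$.\\
  If $f(T\mid S)\ge-\ee w$, then with probability $\ee$ \emph{accept} the pair: $S\leftarrow S\cup T+u$.\label{ln:coin}
 }
}
Return $S$.
\end{algorithm}

Let $(u_j,T_j)$ and $w_j$ be the pair and weight of iteration $j$. Let $S_j$ be the solution just before this iteration, and let $S$ be the output. For an optimal solution $O$, put $O^*=O\setminus N_2(C)$. The sets $T_j+u_j$ with $u_j\in C$ are apart from each other and from $O^*$.

\begin{lemma}\label{le:survive}
$\E[f(O^*\cup S)]\ge(1-\ee)^2\cdot\OPT$.
\end{lemma}
\begin{proof}
Use local gains of radius $2$. For any $X\subseteq O$, apply Lemma~\ref{le:blocks} to a Poisson process of intensity $1/(16D^3)$ at every element. All subsets of $O$ are feasible, so the Mecke equation and~\eqref{eq:crowded} give $\sum_t\gamma_t(X)\le c_0D^3\log^2D\cdot\OPT$. By~\eqref{eq:derivative}, this also bounds the rate at which $\E[f(O\setminus N_2(J_s))]$ decreases. Hence $\E[f(O^*)]\ge(1-\ee)\OPT$.

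Now condition on $C$. For each iteration that tosses the coin on Line~\ref{ln:coin}, let $\delta_j=(-f(T_j+u_j\mid O^*\cup S_j))^+$. This number is determined before the toss. The sum of $\delta_j$ over the accepted pairs is at least $f(O^*)-f(O^*\cup S)$. By Observation~\ref{ob:dr} and Lemma~\ref{le:drops}, the sum over the pairs that lose the toss is at most $f(O^*\cup S)$. The expectations of the two sums are in ratio $\ee:(1-\ee)$. Thus $\E[f(O^*\cup S)]\ge(1-\ee)\,\E[f(O^*)]$.
\end{proof}

\begin{lemma}\label{le:exchange}
$f(O^*\mid S)\le\sum_jw_j+kD\sum_{\text{accepted }j}w_j$.
\end{lemma}
\begin{proof}
Maintain a set $H\subseteq O^*$, initially $O^*$, whose union with the current solution is feasible. In iteration $j$, remove $u_j$ from $H$ if it is present. If the pair is accepted, $k$-extendibility restores feasibility after at most $kD$ further removals.

Order $O^*$ by decreasing time of removal, starting with the elements that are never removed. Suppose $v$ is removed in iteration $j$, and let $T$ be the set of its neighbors that precede it. Then $(v,T)$ was available in iteration $j$. Since $S$ is apart from $v$, the marginal contribution of $v$ to the union of $S$ and its predecessors is at most $f(v\mid S_j\cup T)\le w_j$. If $v$ is never removed, the stopping rule bounds this contribution by $0$. Adding up over $v$ proves the lemma.
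\end{proof}

\begin{corollary}
Algorithm~\ref{alg:extendible} has the ratio stated in Theorem~\ref{th:extendible}.
\end{corollary}
\begin{proof}
An accepted pair gains at least $(1-\ee)w_j$, so the accepted pairs have total weight at most $f(S)/(1-\ee)$. The expected total weight of the pairs that toss the coin is $1/\ee$ times that of the accepted pairs. By Observation~\ref{ob:dr} and Lemma~\ref{le:drops}, the pairs with $u_j\in C$ and $f(T_j\mid S_j)<-\ee w_j$ have total weight at most $f(S)/\ee$. Altogether, $\E[\sum_{j:u_j\in C}w_j]\le3\,\E[f(S)]/\ee$.

The membership of $u_j$ in $C$ is first inspected after $w_j$ is determined, and has probability at least $\lambda/2$. Hence $\E[\sum_jw_j]\le6\,\E[f(S)]/(\ee\lambda)$. Lemmas~\ref{le:survive} and~\ref{le:exchange} now yield
\[
 (1-\ee)^2\cdot\OPT\le\Big(1+\frac{kD}{1-\ee}+\frac6{\ee\lambda}\Big)\cdot\E[f(S)]\enspace.\qedhere
\]
\end{proof}

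\section{Future Research}
For a general matroid, our results leave the exponent of $d$ between $3/2$ and $3$. It would be interesting to know whether Algorithm~\ref{alg:uniform} extends to this case, and whether its running time can be reduced to $\Poly(n,2^d)$.

A second question concerns the assumption in Theorem~\ref{th:hardness}. We use small-set expansion to prevent a solution from collecting rewards in one part of the ground set while keeping the guards of another part intact. We do not know whether the exponent $3/2$ already follows from $\mathrm{P}\ne\mathrm{NP}$.

\end{document}
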